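\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\KK}{\mathfrak K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Rep}{Rep}
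\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vect}{Vec}
\title{Vertex operator algebra realizations of type $A$\\
modular categories at all roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cD$ be any modular category with the fusion rules of $\SU(n)_k$.
We construct a simple, self-contragredient, regular, $C_2$-cofinite
vertex operator algebra $E$ and a ribbon equivalence:
\[
 \Rep(E)\simeq\cD.
\]
The root of unity, braiding and spherical structure are arbitrary, so
all Galois conjugates of the type $A$ Wess--Zumino--Witten categories
are included. The VOA $E$ is integer graded and lower bounded.
It is obtained by gluing $W$-algebra minimal models whose ranks move
around a cycle of residues. Level-rank duality cancels all the unwanted
categorical factors up to a pointed one, which is then removed.
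As a consequence, every modular category of rank at most five is the
representation category of a regular VOA.
\end{abstract}

\section{Introduction and main result}
\label{sec:intro}

This article solves the VOA reconstruction problem for the modular
categories of type $A$, whether or not they are unitary. The problem
asks for a rational vertex operator algebra whose whole representation
category is a given modular category. Our result is the following.

\begin{theorem}
\label{thm:main}
Let $\cD$ be a modular category of one of the following kinds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cD$ has the fusion rules of $\SU(n)_k$, with $n\geq2$ and $k\geq1$;
\item $\cD$ has the fusion rules of $\PSU(n)_k$, with $\gcd(n,k)=1$;
\item $\cD$ is pointed.
\end{enumerate}
There is a simple, self-contragredient, regular, $C_2$-cofinite vertex
operator algebra $E$ with:
\[
 \Rep(E)\simeq_{\mathrm{ribbon}}\cD.
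\]
It is lower bounded and integer graded. It is a finite extension of a
tensor product of lattice VOAs and rational principal $W$-algebras of
type $A$. The same conclusion holds for all Deligne products of such
categories and all condensations of these products.
\end{theorem}

The hypotheses concern only the fusion rules, so they are preserved by
Galois conjugation, reversal of the braiding, and change of spherical
structure. The VOA $E$ need not be of CFT type.
Section~\ref{sec:scope} shows that this cannot be required in general.

\begin{corollary}
\label{cor:main}
The conclusion $\Rep(E)\simeq_{\mathrm{ribbon}}\cD$, with $E$ simple,
self-contragredient, regular and $C_2$-cofinite, holds for every modular
category $\cD$ of rank at most five. It also holds for every Galois
conjugate of the category of a Virasoro minimal model, and for the
reverse of each of these.
\end{corollary}

\subsection*{AI disclosure}
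The arguments and text of this article were produced by an AI system.
They have not been checked independently by a human reader or by a
proof assistant.

\subsection*{Background and method}
The reconstruction problem is discussed in \cite{Hoehn} and, recently,
in \cite{GR}. Galois conjugation is a basic test of it: the operation
is immediate on modular categories and has no known counterpart on VOAs
that changes their twists. Its effect on nonunitary theories was studied
by Gannon \cite{Gannon}. Harvey and Wu \cite{HW} lifted it to characters
by Hecke operators, which does not produce vertex algebras.

Put $p=n+k$. Up to pointed factors, the Galois conjugates of $\SU(n)_k$
are indexed by the units $u$ modulo $p$. The affine VOA realizes $u=1$.
Reverse categories, which here correspond to $u=-1$, are studied by
Dong, Li, Ren and Wang \cite{DLRW}. A minimal model has one factor for
each side of its Kac table, so it isolates a conjugate when the other
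factor is pointed; this occurs for $u\equiv n$ and $u\equiv n+1$.
The remaining conjugates appear in categories of ordinary modules at
admissible level \cite{Creutzig}, but those affine VOAs are not regular.
We know of no earlier construction covering all $u$.

Our method comes from the announcement of Evans and Riesen \cite{ER}
on Haagerup--Izumi centers. They glue Virasoro algebras around a cycle,
pairing one half of each module category with a reversed half of the
next. They then cancel a pointed factor using a VOA that is not of CFT
type. Gluing of this kind originates with Creutzig and Gaiotto \cite{CG}
and Feigin and Gukov \cite{FG}, and was put in categorical form in
\cite{Gluing}. We apply both steps to rational $W$-algebras, and do not
use the theorem announced in \cite{ER}.

For $\fsl_2$, a continued fraction for $p/u$ suggests a chain of minimal
models. For $\fsl_n$, the Euclidean algorithm can reach denominators
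smaller than $n$, where there is no principal minimal model. The new
step is to keep $p$ and the residue of $u$ fixed and to vary the rank.
Two minimal models, glued by level-rank duality, connect rank $n$ to
rank $n-u$ modulo $p$. Since $u$ is a unit, these links form one cycle,
and that cycle passes through the trivial category.

\paragraph{Conventions.}
Categories are over $\C$, and \emph{modular} means a nondegenerate ribbon
fusion category. Dimensions are spherical dimensions. The reverse
$\cD^{\rev}$ has inverse braiding and twist. Galois conjugates are
formed using field automorphisms of $\C$. Put $\e(x)=\exp(2\pi ix)$.

A VOA is integer graded and lower bounded, with finite-dimensional
homogeneous spaces. It is \emph{regular} if all its weak modules are
direct sums of simple ordinary modules. It is \emph{strongly rational}
if it is simple, self-contragredient, rational, $C_2$-cofinite and of
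CFT type. Such a VOA is regular \cite{ABD}. Its category $\Rep(V)$ is
modular, with twist $\e(L_0)$ and dimensions $S_{M,V}/S_{V,V}$
\cite{Huang}.

For $\fsl_n$, write $Q$ for the root lattice, $P_+^k$ for the dominant
weights of level at most $k$, and $\rho$ for the Weyl vector. Roots have
squared length two. Set:
\[
 d_x(\lambda)=\prod_{\gamma>0}
 \frac{\sin\pi x(\lambda+\rho,\gamma)}{\sin\pi x(\rho,\gamma)},\qquad
 \theta_x(\lambda)=\e\Bigl(\frac x2(\lambda,\lambda+2\rho)\Bigr),\qquad
 \eta(\lambda)=\e\bigl((\lambda,\rho)\bigr)=\pm1.
\]
The category $\SU(n)_k=\Rep L_k(\fsl_n)$ has dimensions $d_{1/p}$ and
twists $\theta_{1/p}$, where $p=n+k$. It is graded by $\Z/n$, and
$\PSU(n)_k$ is its degree-zero part. If $\gcd(n,k)=1$, then:
\begin{equation}
 \SU(n)_k\simeq\PSU(n)_k\boxtimes\cP_{n,k},
 \label{eq:split}
\end{equation}
with $\cP_{n,k}$ pointed and modular of rank $n$.

\section{Condensations and their regularity}
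\label{sec:condensation}

An algebra $A$ in a modular category $\cD$ is \emph{condensable} if it
is connected, commutative and separable, with trivial twist and nonzero
dimension. Its local modules form a modular category $\cD_A^0$, called
a \emph{condensation} of $\cD$. We use three standard facts
\cite{KO,DMNO}. Condensation commutes with Deligne products.
A condensation of a condensation is a condensation. Finally,
$\cD\boxtimes\cD^{\rev}$ condenses to $\Vect$.

Let $\KK$ be the class of condensations of the categories $\Rep(V)$,
where $V$ is a finite tensor product of lattice VOAs and of the minimal
models in Section~\ref{sec:minimal}. Each such $V$ is strongly rational.
The class $\KK$ is closed under Deligne products and condensation.

\begin{proposition}
\label{prop:regular}
Let $V$ be strongly rational and let $A$ be condensable in $\Rep(V)$.
Then $A$ is a simple, self-contragredient, regular, $C_2$-cofinite VOA
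$E$, and $\Rep(E)\simeq_{\mathrm{ribbon}}\Rep(V)_A^0$.
\end{proposition}

\begin{proof}
The argument follows the treatment of the extension in \cite{ER}.
By the extension correspondence \cite{CKM}, \cite[Theorems 7.5 and
7.7]{CMY}, a commutative algebra with trivial twist and injective unit
is a VOA extension $E$ of $V$. Its local modules form $\Rep(E)$, as a
braided tensor category. The conformal vector is that of $V$, so the
twists agree. In particular, $\Rep(E)$ is semisimple with simple unit,
and $E$ is simple.

As a $V$-module, $E$ is a finite sum of simples. It is therefore lower
bounded, and it is $C_2$-cofinite over $V$ by
\cite[Proposition 5.2]{ABD}. Hence $E$ is $C_2$-cofinite.
Its contragredient $E^\vee$ has the $V$-summand $V^\vee\simeq V$.
Thus $\Hom_E(E,E^\vee)=\Hom_V(V,E^\vee)$ is nonzero, and simplicity gives
$E\simeq E^\vee$.

Let $M$ be a weak $E$-module. Over $V$ it is a direct sum of simple
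ordinary modules; let $X$ be one of them. The space:
\[
 E\cdot X=\operatorname{span}\{a_mx:a\in E,\ x\in X,\ m\in\Z\}
\]
is an $E$-submodule containing $X$ \cite[Section 4.5]{LL}, and is again
semisimple over $V$. Suppose it has $r$ summands isomorphic to a simple
$V$-module $Y$. Projecting the action onto them gives $r$ intertwining
operators of type $\binom{Y}{E\;X}$. They are linearly independent,
because the vectors $a_mx$ span $E\cdot X$. The fusion rules of $V$ are
finite, and there are finitely many $Y$, so $E\cdot X$ has finite length
over $V$. It is therefore a semisimple ordinary $E$-module.
These submodules span $M$, which proves regularity.
\end{proof}

It remains to show that the categories in Theorem~\ref{thm:main} belong
to $\KK$.

\section{Simple modules of the minimal models}
\label{sec:minimal}

Let $n\geq2$, and let $p,u\geq n$ be coprime integers with
$\gcd(p,n)=1$. Write $W(n;p,u)$ for the simple principal $W$-algebra of
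$\fsl_n$ at level $p/u-n$. It is strongly rational
\cite{ArakawaC2,Arakawa}, and Feigin--Frenkel duality interchanges $p$
and $u$. For $n=2$ it is a Virasoro minimal model.

We recall its representation theory \cite{FKW,Arakawa,AvE}.
The simple modules, without repetition, are:
\[
 L(\lambda,\mu),\qquad \lambda\in P_+^{p-n}\cap Q,\quad \mu\in P_+^{u-n}.
\]
With these labels, the fusion ring is the tensor product of the fusion
rings of $\PSU(n)_{p-n}$ and $\SU(n)_{u-n}$. The lowest weights are:
\begin{equation}
 h(\lambda,\mu)=\frac u{2p}(\lambda,\lambda+2\rho)
 +\frac p{2u}(\mu,\mu+2\rho)-(\lambda,\mu)-(\lambda+\mu,\rho).
 \label{eq:weights}
\end{equation}
The modules $L(\lambda,0)$ form a fusion subcategory $\cA$, and the
modules $L(0,\mu)$ form a fusion subcategory $\cB$.
Formula~\eqref{eq:weights} and the vacuum column of the $S$-matrix give
the following data.
\begin{center}
\renewcommand{\arraystretch}{1.16}
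\begin{tabular}{@{}llcc@{}}
\toprule
Subcategory & Simple objects & Spherical dimension & Ribbon twist\\
\midrule
$\cA$ & $L(\lambda,0)$ & $d_{u/p}(\lambda)$ & $\theta_{u/p}(\lambda)$\\
$\cB$ & $L(0,\mu)$ & $\eta(\mu)\,d_{p/u}(\mu)$
      & $\eta(\mu)\,\theta_{p/u}(\mu)$\\
\bottomrule
\end{tabular}
\end{center}
The product of $L(\lambda,0)$ and $L(0,\mu)$ is the simple module
$L(\lambda,\mu)$. By \eqref{eq:weights}, their monodromy is
$\e(-(\lambda,\mu))$, which equals one since $\lambda\in Q$.
Thus $\cA$ and $\cB$ centralize each other, and:
\begin{equation}
 \Rep W(n;p,u)\simeq_{\mathrm{ribbon}}\cA\boxtimes\cB.
 \label{eq:factor}
\end{equation}
Both factors are modular, since their product is.

\section{The pointed factor and the braiding parameter}
\label{sec:parameter}

A pointed modular category is determined by a triple $(G,f,\chi)$.
Here $G$ is a finite abelian group, $f:G\to\C^\times$ is the
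nondegenerate quadratic form of self-braidings, and $\chi:G\to\{\pm1\}$
is the dimension character. The twist is $f\chi$, and we put
$b(g,h)=f(g+h)/f(g)f(h)$. A subgroup $H$ on which $f$ and $\chi$ are
trivial defines a condensable algebra, whose condensation has group
$H^\perp/H$.

\begin{lemma}
\label{lem:pointed}
Every pointed modular category belongs to $\KK$.
\end{lemma}

\begin{proof}
If $\chi=1$, the form $f$ is the discriminant form of a
positive-definite even lattice \cite{Nikulin}, and the lattice VOA
realizes the category.

Next consider $W(2;5,2)$ and $W(2;5,3)$. Their factors $\cA$ have
Fibonacci fusion rules, with nontrivial twists $\e(4/5)$ and $\e(1/5)$.
The four ribbon Fibonacci categories are distinguished by this twist
\cite{Ostrik,RSW}, so the two factors are reverses of each other.
The first model has $\cB=\Vect$. The second has $\cB=\cS$, whose
nontrivial simple object has dimension $-1$ and twist $-i$.
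Condensing the Fibonacci factors gives:
\[
 \cS=\bigl(\Z/2,\ t\mapsto i^t,\ t\mapsto(-1)^t\bigr)\in\KK,
 \qquad t=0,1.
\]
The resulting VOA is the Urod algebra of \cite{BFL}.
The category $\cS^{\boxtimes m}$ has group $(\Z/2)^m$, form
$f_m(t)=i^{|t|}$ and dimensions $\chi_m(t)=(-1)^{|t|}$, where $|t|$
counts the nonzero coordinates. The character $\chi_m$ is pairing with
$J=(1,\ldots,1)$.

Now let $(G,f,\chi)$ be arbitrary. Write $\chi=b(j,\cdot)$.
Then $2j=0$, so $f(j)=i^m$ for some $1\leq m\leq4$.
Give $G\times(\Z/2)^m$ the form $f\cdot f_m^{-1}$.
The element $h=(j,J)$ is isotropic of order two, and $h^\perp$ consists
of the pairs $(g,t)$ with $\chi(g)=\chi_m(t)$.
Let $\cP_0$ be the pointed category on
$\Gamma=h^\perp/\langle h\rangle$ with all dimensions equal to one.
Then $\cP_0\boxtimes\cS^{\boxtimes m}\in\KK$. Its subgroup:
\[
 H=\{([0,t],t):\chi_m(t)=1\}
\]
has order $2^{m-1}$, and the form and dimensions are trivial on $H$.

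Send $g\in G$ to the class of $([g,t],t)$, where $t$ is any element
with $\chi_m(t)=\chi(g)$. This is a well-defined homomorphism
$G\to H^\perp/H$ which preserves the form and the dimensions.
It is injective because $f$ is nondegenerate. Since
$|\Gamma|=2^{m-2}|G|$, we have $|H^\perp/H|=|G|$.
The condensation by $H$ is therefore $(G,f,\chi)$.
\end{proof}

Write $\cD\sim\cD'$ if $\cD\boxtimes\cP\simeq\cD'\boxtimes\cP'$ as ribbon
categories for some pointed modular $\cP$ and $\cP'$.
This is an equivalence relation compatible with Deligne products, and:
\begin{equation}
 \cD\sim\cD',\quad \cD'\in\KK\quad\Longrightarrow\quad\cD\in\KK.
 \label{eq:remove}
\end{equation}
Indeed, Lemma~\ref{lem:pointed} puts
$\cD\boxtimes\cP\boxtimes\cP^{\rev}$ in $\KK$, and this category
condenses to $\cD$.

Let $n,k\geq2$. A fusion category has \emph{type $(n,k)$} if its fusion
ring is identified with that of $\SU(n)_k$. Its vector object $X$
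satisfies $X\otimes X=S\oplus\Lambda$, where $S$ and $\Lambda$ are the
symmetric and exterior squares. In a ribbon category $\cD$ of this
type, the braiding $c_{X,X}$ acts on these summands by scalars $\alpha$
and $\beta$. Define:
\[
 r(\cD)=-\alpha/\beta.
\]

\begin{lemma}
\label{lem:r}
The dimensions and twists of $\cD$ determine $r(\cD)$.
If they are $(d_x,\theta_x)$ or $(\eta d_x,\eta\theta_x)$, then
$r(\cD)=\e(x)$.
\end{lemma}

\begin{proof}
The balancing axiom and the trace of the braiding give:
\[
 \alpha^2=\theta_S/\theta_X^2,\qquad
 \beta^2=\theta_\Lambda/\theta_X^2,\qquad
 \alpha\dim S+\beta\dim\Lambda=\theta_X\dim X.
\]
All three terms in the last equation are nonzero, so it fixes both
signs left open by the first two.

Put $q^y=\e(xy/2)$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$.
For the data $(d_x,\theta_x)$, the dimensions of $X,S,\Lambda$ are
$[n]$, $[n][n+1]/[2]$ and $[n][n-1]/[2]$. Their twists are
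$q^{n-1/n}$, $q^{2n+2-4/n}$ and $q^{2n-2-4/n}$.
Since $q[n+1]-q^{-1}[n-1]=q^n[2]$, the solution is
$\alpha=q^{1-1/n}$ and $\beta=-q^{-1-1/n}$.
The sign $\eta$ is trivial on $S$ and $\Lambda$, and cancels in
$\theta_X^2$ and $\theta_X\dim X$. It does not affect the equations.
\end{proof}

We use the theorem of Kazhdan and Wenzl \cite{KW} in the following form.
In a fusion category of type $(n,k)$, let $\epsilon\in\End(X\otimes X)$
project onto $\Lambda$, and put $\epsilon_1=\epsilon\otimes1$ and
$\epsilon_2=1\otimes\epsilon$. There is a primitive $(n+k)$th root of
unity $s$ with:
\begin{equation}
 \epsilon_1\epsilon_2\epsilon_1-\epsilon_2\epsilon_1\epsilon_2
 =\frac s{(1+s)^2}(\epsilon_1-\epsilon_2).
 \label{eq:hecke}
\end{equation}
If two such categories have the same $s$ up to inversion, they become
tensor equivalent after the associator of one is multiplied by a
$3$-cocycle on the grading group $\Z/n$. The equivalence preserves the
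labels. The next lemma is the ribbon consequence that we need;
braidings on these categories are also studied in \cite{FMR}.

\begin{lemma}
\label{lem:recognition}
Let $\cD$ and $\cD'$ be modular of type $(n,k)$.
Then $r(\cD)$ is a primitive $(n+k)$th root of unity.
If $r(\cD)=r(\cD')$, then $\cD\sim\cD'$.
\end{lemma}

\begin{proof}
The partial trace over the third factor sends $\epsilon_1$ to
$(\dim X)\epsilon$ and $\epsilon_2$ to a scalar. Hence
$\epsilon_1\ne\epsilon_2$. By naturality, $c_{X\otimes X,X}$ conjugates
$\epsilon_1$ to $\epsilon_2$, so $c_{X,X}$ is not scalar and
$\alpha\ne\beta$. Substituting $c_{X,X}=\alpha+(\beta-\alpha)\epsilon$
into the braid relation and using \eqref{eq:hecke} gives:
\[
 \alpha\beta+(\beta-\alpha)^2\frac s{(1+s)^2}=0.
\]
Thus $r(\cD)=s^{\pm1}$, which proves the first assertion.

If the parameters agree, identify $\cD$ with $\cD'$, its associator
multiplied by a cocycle $\omega$. The two braidings $c$ and $c'$ are
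proportional on $X\otimes X$. By the hexagon axioms, they differ by a
scalar $\kappa(i,j)$ on $X^{\otimes i}\otimes X^{\otimes j}$.
Since $X^{\otimes i}$ is a summand of $X^{\otimes(i+n)}$, naturality
shows that $\kappa$ depends only on $i,j$ modulo $n$.
Every simple object occurs in a power of $X$, so:
\[
 c_{Y,Z}=\kappa(\deg Y,\deg Z)\,c'_{Y,Z}
\]
for all simple $Y,Z$. Comparing hexagons shows that $(\omega,\kappa)$
defines a braided pointed category $\cR$ on $\Z/n$.
Two ribbon structures on $\cD$ differ by a sign character of $\Z/n$.
We may therefore choose the ribbon structure of $\cR$ so that:
\[
 \cD\simeq_{\mathrm{ribbon}}\bigoplus_{i\in\Z/n}\cD'_i\boxtimes\cR_i
 \ \subset\ \cD'\boxtimes Z(\cR).
\]
The center $Z(\cR)$ is modular, and is pointed because $\Z/n$ is cyclic.
Since $\cD$ is modular, $\cD'\boxtimes Z(\cR)\simeq\cD\boxtimes\cP$,
where $\cP$ is the centralizer of $\cD$ \cite{Mueger}.
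Now $\cD$ contains $\cD'_0$, and hence the adjoint subcategory of the
product. The centralizer of the adjoint subcategory is pointed
\cite[Corollary 3.27]{DGNO}. Thus $\cP$ is pointed.
\end{proof}

\section{An explicit VOA for each root of unity}
\label{sec:cycle}

For each $p\geq1$ and each unit $u$ modulo $p$, fix an automorphism
$\sigma$ of $\C$ with $\sigma(\e(1/p))=\e(u/p)$. For $0\leq n\leq p$,
define:
\[
 \cC(p,u,n)=\sigma\bigl(\SU(n)_{p-n}\bigr).
\]
We interpret this as $\Vect$ when $n$ is $0$, $1$ or $p$.
It is pointed when $n=p-1$. In all other cases it has type $(n,p-n)$
and parameter $\e(u/p)$, by Lemma~\ref{lem:r}.

The first ingredient is level-rank duality:
\begin{equation}
 \cC(p,u,n)\boxtimes\cC(p,u,p-n)
 \quad\text{condenses to a pointed category.}
 \label{eq:levelrank}
\end{equation}
Put $k=p-n$. If $n\leq1$ or $k\leq1$, the product is already pointed.
Otherwise, the conformal embedding
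$L_k(\fsl_n)\otimes L_n(\fsl_k)\subset L_1(\fsl_{nk})$ condenses
$\SU(n)_k\boxtimes\SU(k)_n$ to the pointed category $\SU(nk)_1$;
see \cite{OS}. Applying $\sigma$ proves \eqref{eq:levelrank}.

The second ingredient identifies the factors in \eqref{eq:factor}.
We set $W(n;p,u)=\C$ for $n=0,1$.

\begin{proposition}
\label{prop:link}
Let $p,u\geq n$ be coprime positive integers, and suppose that $n=0$ or
$\gcd(p,n)=1$. Then:
\[
 \Rep W(n;p,u)\sim\cC(p,u,n)\boxtimes\cC(u,p,n).
\]
In particular, the product on the right belongs to $\KK$.
\end{proposition}

\begin{proof}
We may assume $n\geq2$. If $u\leq n+1$, both $\cB$ and $\cC(u,p,n)$ are
pointed. Otherwise $\cB$ has type $(n,u-n)$, and the table and
Lemma~\ref{lem:r} give $r(\cB)=\e(p/u)$.
In either case $\cB\sim\cC(u,p,n)$, by Lemma~\ref{lem:recognition}.

If $p=n+1$, both $\cA$ and $\cC(p,u,n)$ are pointed.
Otherwise put $k=p-n$, so that $k\geq2$ and $\gcd(n,k)=1$.
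For $\lambda\in Q$, both $d_x(\lambda)$ and $\theta_x(\lambda)$ are
Laurent polynomials in $\e(x)$ with integer coefficients.
Consequently $\cA$ and $\sigma(\PSU(n)_k)$ have the same dimensions and
twists. By \eqref{eq:split}, the modular category
$\cA\boxtimes\sigma(\cP_{n,k})$ has type $(n,k)$, with the dimensions
and twists of $\cC(p,u,n)$. Lemmas~\ref{lem:r} and
\ref{lem:recognition} give $\cA\sim\cC(p,u,n)$.
The assertions now follow from \eqref{eq:factor} and \eqref{eq:remove}.
\end{proof}

\begin{proposition}
\label{prop:all}
Every category $\cC(p,u,n)$ belongs to $\KK$.
\end{proposition}

\begin{proof}
We may assume $2\leq n\leq p-1$. Suppose first that $p$ is prime.
For $1\leq i\leq p-1$, define integers $n_i$, $v_i$ and $m_i$ by:
\[
\begin{aligned}
 n_i&\equiv iu\pmod p,& 1&\leq n_i\leq p-1,\\
 v_i&\equiv u\pmod p,& n_i&\leq v_i<n_i+p,\qquad m_i=v_i-n_i.
\end{aligned}
\]
Then $0\leq m_i\leq p-1$ and $m_i\equiv-(i-1)u\pmod p$. Hence:
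\begin{equation}
 m_1=0,\qquad n_i+m_i=v_i,\qquad m_i+n_{i-1}=p\quad(i\geq2).
 \label{eq:ranks}
\end{equation}
Since $u$ is a unit, $n=n_j$ for some $j$. The base of the extension is:
\begin{equation}
 V_j=\bigotimes_{i=1}^j W(m_i;p,v_i)\otimes W(n_i;p,v_i).
 \label{eq:base}
\end{equation}
Each $v_i$ is coprime to $p$. Each rank is at most $v_i$, is smaller
than $p$, and is either zero or coprime to $p$.
Proposition~\ref{prop:link} therefore applies to every factor.
It shows that $\Rep(V_j)$ is related by $\sim$ to the product, over
$1\leq i\leq j$, of:
\begin{equation}
 \cC(p,u,m_i)\boxtimes\cC(v_i,p,m_i)\boxtimes
 \cC(v_i,p,n_i)\boxtimes\cC(p,u,n_i).
 \label{eq:block}
\end{equation}
This product belongs to $\KK$.

By \eqref{eq:ranks} and \eqref{eq:levelrank}, the two middle factors of
each block \eqref{eq:block} condense to a pointed category.
So do the first factor of block $i$ and the last factor of block $i-1$,
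for each $i\geq2$. The first factor of the first block is $\Vect$.
These pairs are disjoint, and the only factor left over is
$\cC(p,u,n_j)$. Thus $\cC(p,u,n)\boxtimes\cP\in\KK$ for a pointed $\cP$,
and \eqref{eq:remove} finishes the prime case.

For general $p$, Dirichlet's theorem gives a prime $\ell>p$ with
$\ell\equiv u\pmod p$. Proposition~\ref{prop:link}, applied to
$W(n;\ell,p)$, gives $\cC(\ell,p,n)\boxtimes\cC(p,u,n)\in\KK$.
By the prime case, $\cC(\ell,p,\ell-n)\in\KK$ as well.
In their product, condense the two factors with modulus $\ell$ by
\eqref{eq:levelrank}, and apply \eqref{eq:remove} once more.
\end{proof}

For example, when $p=7$ and $u=3$, the successive triples
$(m_i,n_i,v_i)$ are:
\[
 (0,3,3),\quad(4,6,10),\quad(1,2,3),\quad(5,5,10),\quad(2,1,3),\quad(6,4,10).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:pointed} covers case (c), and case (a) when $k=1$.
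In case (a) with $k\geq2$, put $p=n+k$.
Lemma~\ref{lem:recognition} gives $r(\cD)=\e(u/p)$ for a unit $u$, and
$\cD\sim\cC(p,u,n)$. Hence $\cD\in\KK$ by Proposition~\ref{prop:all}.
In case (b), the category $\cD\boxtimes\cP_{n,k}$ falls under case (a)
by \eqref{eq:split}, so $\cD\in\KK$ by \eqref{eq:remove}.
The class $\KK$ is closed under products and condensation, and
Proposition~\ref{prop:regular} supplies $E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The classification in rank at most five \cite{RSW,BNRW,NRW} leaves the
following fusion rules: group rings; $\SU(2)_k$ for $k=2,3,4$;
$\PSU(2)_k$ for $k=3,5,7,9$; $\PSU(3)_4$; and the product of two
Fibonacci rings. Theorem~\ref{thm:main} applies directly to all but the
last. In the last case, a Fibonacci subcategory is modular, because a
symmetric fusion category has integer Frobenius--Perron dimensions.
The category is then a Deligne product of two categories of kind (b).

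A Virasoro minimal model is $W(2;p,u)$ with $p$ odd. Its category
factors as in \eqref{eq:factor}. Galois conjugation and reversal
preserve this factorization and the fusion rules of both factors.
\end{proof}

\section{Scope and related work}
\label{sec:scope}

Theorem~\ref{thm:main} gives ribbon equivalences, which is stronger than
agreement of modular data. In each case $\cD$ is the entire module
category of $E$. We make no attempt to minimize the number of factors
in \eqref{eq:base} or the absolute value of the central charge.

The condition of CFT type cannot be added to the theorem.
We include the short argument without a claim of novelty; for related
constraints see \cite{Gannon,Obstruction}.
Suppose a strongly rational $V$ had $\Rep(V)\simeq\cS$, and let
$h\in\frac34+\Z$ be the lowest weight of its second simple module.
Take a four-point function $g(z)$ of lowest-weight vectors in that
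module, with nonzero vacuum term. Each channel contains only $V$, which
has no negative weights. Hence $z^{2h}(1-z)^{2h}g(z)$ is a nonzero entire
function of growth $O(|z|^{4h})$. This forces $h>0$.
All dimensions are then positive \cite{DJX}, contrary to the definition
of $\cS$. We do not determine which individual categories in
Theorem~\ref{thm:main} also have a realization of CFT type.

The restriction to type $A$ enters twice: through the recognition
theorem of Kazhdan and Wenzl, and through the level-rank duality that
changes the rank. The other Lie types, and the reconstruction problem
for arbitrary modular categories, are not settled here.

\end{document}
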